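\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{problemalpha}[theoremalpha]{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\vol}{vol}

\title{Branched coverings and smooth surfaces in $\P^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Bertini irreducibility theorem for individual smooth surfaces in $\P^4$. If a finite covering of $\P^4$ is branched along a hypersurface of degree $b$, then every smooth surface lying on no hypersurface of degree less than $cb$ has irreducible preimage, where $c$ is an absolute constant. The order of this bound is optimal. We also obtain an extension of Severi's theorem on linear normality: on a smooth surface $X\subset \P^4$ of degree at least $ck^8$, every section of $\cO_X(k)$ is a quotient of two forms whose denominator has degree less than $k$. Both results come from a volume inequality for vector bundles of rank two on a surface.
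\end{abstract}

\maketitle

\section*{Introduction}

Let $\pi\colon M\to\P^r$ be a finite covering with $M$ irreducible, and let $X\subset \P^r$ be a subvariety of positive dimension. The preimage of $X$ is connected by the Fulton--Hansen theorem (\cite{FH}), and the preimage of a general translate of $X$ is irreducible. Smoothness of $X$ cannot replace generality when $2\dim X<r$. Indeed, general complete intersections of high degree and of this dimension in a smooth $M$ are mapped isomorphically into $\P^r$. The borderline case is $2\dim X=r$. For plane curves, irreducibility in large degree follows from the Hodge index theorem on $M$, in the manner of M. Nori (\cite{No}). For surfaces in $\P^4$ this argument is not available, because the intersection form on primitive $(2,2)$-classes of a fourfold is positive definite.

Our main result settles the case of surfaces.

\begin{theoremalpha}\label{A}
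There is an absolute constant $c$ with the following property. Let $M$ be a normal irreducible variety, and let $\pi\colon M\to\P^4$ be a finite surjective morphism that is \'etale outside a hypersurface $B$ of degree $b\geq 1$. If a smooth surface $X\subset\P^4$ lies on no hypersurface of degree less than $cb$, then $\pi^{-1}(X)$ is irreducible.
\end{theoremalpha}

No transversality between $X$ and $B$ is assumed, and the bound does not involve the degree of $\pi$. Thus $\pi_1(X\setminus B)\to\pi_1(\P^4\setminus B)$ is surjective on profinite completions. The linear dependence on $b$ cannot be improved (Example \ref{ver}).

The basic example of a smooth surface that splits in a covering is the projected Veronese surface, which lifts to a quadric in $\P^5$. By F. Severi's theorem (\cite{Se}), it is the only smooth surface in $\P^4$ that is not linearly normal. The problem of extending this theorem to $k$-normality in codimension two was raised by C. Peskine and A. Van de Ven (see \cite{Sc}). The vanishing theorems in this direction, such as \cite{AO}, require the dimension to be large compared with $k$. For surfaces, one can only hope that the exceptions are bounded for each $k$. We prove the following.

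\begin{theoremalpha}\label{B}
There is an absolute constant $c$ with the following property. Let $k\geq 1$, and let $X\subset\P^4$ be a smooth surface which has degree at least $ck^8$, or which lies on no hypersurface of degree less than $ck$. Then every section of $\cO_X(k)$ is the restriction of a quotient $F/G$ of coprime forms with $\deg G<k$. In particular, one of the following holds:
\begin{enumerate}[\indent$(a)$]
\item $X$ is $k$-normal.
\item For some $1\leq g<k$, a section of $X$ by a hypersurface of degree $g$ lies on a complete intersection surface of type $(g,g+k)$.
\end{enumerate}
\end{theoremalpha}

We have not been able to exclude $(b)$, so Theorem \ref{B} falls short of the boundedness of surfaces that are not $k$-normal.

We now describe the proofs. Following R. Hartshorne (\cite{Ha}) and J.-B. Bost (\cite{Bo}), we count sections on a fourfold by their order of vanishing along $X$. This bounds the degree of the fourfold by a number $V(N)$ that depends only on the normal bundle $N$ of $X$. A splitting of $X$ forces $V(N)\geq 2$ up to a small error, so the task is to show that $V(N)\leq 2-\varepsilon$. We express $V(N)$ through Demailly's Morse inequalities and use Yau's theorem to reduce to an inequality at a single point. This use of Yau's theorem is modelled on the work of J.-P. Demailly (\cite{De2}) and D. Popovici (\cite{Po}). Together with the double point formula $c_2(N)=d^2$, the pointwise inequality gives exactly $V(N)\leq 2$. The strict inequality then comes from the Bogomolov--Miyaoka--Yau inequality. The extremal model is a plane on a quadric fourfold, and the closest earlier work known to us is M. Gross's study of the classes of smooth surfaces on that fourfold (\cite{Gr}).

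The volume inequality is proved in Section \ref{vols}, and it is applied to normal bundles in Section \ref{norms}. Section \ref{covs} contains the proof of Theorem \ref{A}. In Section \ref{hyps}, we treat surfaces on hypersurfaces of small degree, starting from an argument of G. Ellingsrud and C. Peskine (\cite{EP}). Theorem \ref{B} is proved in Section \ref{secs}.

Two questions remain.

\begin{problemalpha}
Can Case $(b)$ of Theorem \ref{B} occur, for fixed $k$, for surfaces of arbitrarily large degree that are not $k$-normal?
\end{problemalpha}

\begin{problemalpha}
Does Theorem \ref{A} hold for smooth $n$-dimensional varieties in $\P^{2n}$ when $n\geq 3$?
\end{problemalpha}

\subsection*{Conventions}
The ground field is $\C$, and smooth surfaces are projective and irreducible.
\begin{enumerate}[(1)]
\item A variety $X\subset \P^r$ is \emph{$k$-normal} if $H^1(\cI_X(k))=0$. We write $x_+=\max(x,0)$.
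\item For volumes of divisors, we refer to \cite[Section 2.2.C]{La}. If $D_1,\dots,D_p$ are fixed Cartier divisors on a projective variety of dimension $n$, then by the continuity of the volume,
$$
h^0\Big(\sum a_iD_i\Big)\leq \frac{1}{n!}\vol\Big(\sum a_iD_i\Big)+o\big(\max |a_i|^n\big).
$$
We use this to bound sums of dimensions by integrals of volumes.
\item We fix $\varepsilon=10^{-9}$. No attempt is made to optimize constants.
\end{enumerate}

\section{Volumes of rank two bundles}\label{vols}

In this section, $X$ is any smooth surface, $H$ is an ample divisor with $H^2=d$, and $N$ is a vector bundle of rank two such that $N(-H)$ is globally generated. Put $A=c_1(N)$ and $c_2=c_2(N)$. Since $N$ is ample, $c_2>0$. Let $\xi$ be the tautological class on $\P(N^*)$, so that the sections of $tH+j\xi$ are the sections of $S^jN^*(tH)$. We define
$$
v(\tau)=\vol(H+\tau\xi)\quad\text{and}\quad V(N)=4\int_0^\infty v(\tau)\,d\tau .
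$$
The normalization is chosen so that
\begin{equation}\label{count}
\sum_{j\geq 0}h^0(S^jN^*(tH))\leq V(N)\,\frac{t^4}{24}+o(t^4).
\end{equation}
Only $O(t)$ terms of this sum are non-zero, by Lemma \ref{slope} below.

\begin{theorem}\label{volume}
If $2A^2\geq 3c_2$, then $V(N)\leq (2-\varepsilon)\,d^2/c_2$.
\end{theorem}

\begin{proof}
Combine Propositions \ref{unst} and \ref{sst}.
\end{proof}

\subsection{Slopes and unstable bundles}

Let $dl_1\leq dl_2$ be the Harder--Narasimhan slopes of $N$ with respect to $H$. Thus $l_1>0$ and $d(l_1+l_2)=A.H$. If $N$ is unstable, then on a blow-up of $X$, the destabilizing subsheaf gives an exact sequence of vector bundles
\begin{equation}\label{HN}
0\to L_2\to N\to L_1\to 0,\qquad L_i.H=dl_i .
\end{equation}
Here we omit pullbacks from the notation. The divisor $L_1$ is nef, and $c_2=L_1.L_2$. Filtering the symmetric powers of $N^*$, we get
\begin{equation}\label{filt}
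v(\tau)\leq 3\int_0^\tau\vol\big(H-(\tau-\beta)L_1-\beta L_2\big)\,d\beta .
\end{equation}

\begin{lemma}\label{slope}
We have $H^0(S^jN^*(tH))=0$ for $t<jl_1$, and
$$
v(\tau)\leq 3d\int_0^\tau\big(1-(\tau-\beta)l_1-\beta l_2\big)_+^2\,d\beta\leq \frac{d}{l_2}.
$$
\end{lemma}

\begin{proof}
If $N$ is unstable, use (\ref{HN}), (\ref{filt}), and the inequality $\vol(D)\leq (D.H)_+^2/d$.

Suppose that $N$ is semistable, and put $l=l_1=l_2$. By the Mehta--Ramanathan theorem (\cite{MR}), $N$ is semistable on a general curve $C\in|aH|$ for some $a>0$. So are all symmetric powers of $N^*$. A semistable bundle of rank $\rho$ and slope $\mu$ on $C$ has no sections if $\mu<0$, and it has at most $\rho(\mu+1)$ sections otherwise. Restricting $S^jN^*((t-ia)H)$ to $C$ for $i=0,1,2,\dots$, we obtain the vanishing and the bound
$$
h^0(S^jN^*(tH))\leq (j+1)\Big(\frac d2(t-jl)_+^2+O(t)\Big).
$$
Hence $v(\tau)\leq 3d\tau(1-\tau l)_+^2$, which is the first inequality. In both cases, the second inequality follows by dropping the term $(\tau-\beta)l_1$.
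\end{proof}

\begin{proposition}\label{unst}
Assume that $N$ is unstable and $2A^2\geq 3c_2$. Then
$$
d\,l_1l_2\geq \frac25\, c_2\quad\text{and}\quad V(N)\leq \frac{49}{25}\cdot\frac{d^2}{c_2}.
$$
\end{proposition}

\begin{proof}
For a real divisor class $P$, put $x(P)=P.H/d$ and $y(P)=P.L_1/(dl_1)$. Write $L_1/l_1=H+u$ and $P=x(P)H+p$, where $u$ and $p$ are orthogonal to $H$. Since $L_1^2\geq 0$, we have $-u^2\leq d$. The Hodge index theorem gives $d^2(y(P)-x(P))^2=(p.u)^2\leq -d\,p^2$. Therefore
\begin{equation}\label{hodge}
P^2/d\leq 2x(P)y(P)-y(P)^2 .
\end{equation}

Put $\rho=dl_1l_2/c_2$ and $y_0=c_2/(dl_1)=l_2/\rho$. Then $x(A)=l_1+l_2$ and $y(A)\geq y_0$. Suppose that $\rho<2/5$. Then $y_0>\frac52l_2>x(A)$, and (\ref{hodge}) yields
$$
\tfrac32\, l_1y_0\leq A^2/d\leq 2(l_1+l_2)y_0-y_0^2 .
$$
Thus $y_0\leq 2l_2+\frac12l_1\leq \frac52l_2$, which is absurd. This proves $\rho\geq 2/5$.

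Now let $\alpha,\beta\geq0$, and suppose that $D=H-\alpha L_1-\beta L_2$ is big. Put $\gamma=\beta y_0$. The positive part $P$ of the Zariski decomposition of $D$ satisfies
$$
0\leq x(P)\leq x:=1-\alpha l_1-\tfrac25\gamma\quad\text{and}\quad 0\leq y(P)\leq y:=1-\gamma .
$$
By (\ref{hodge}), we have $\vol(D)=P^2\leq d\big(x^2-(x-y)_+^2\big)$. We integrate first in $\alpha$ and then in $\beta$. Since $d\alpha\,d\beta=(d/c_2)\,|dx\,d\gamma|$, it follows from (\ref{filt}) that
$$
V(N)\leq 12\iint\vol(D)\,d\alpha\,d\beta\leq \frac{4d^2}{c_2}\int_0^1\Big(\big(1-\tfrac25\gamma\big)^3-\big(\tfrac35\gamma\big)^3\Big)d\gamma=\frac{49}{25}\cdot\frac{d^2}{c_2}. \qedhere
$$
\end{proof}

\subsection{A pointwise inequality}\label{point}

This subsection is linear algebra. Let $\omega$ be a positive $(1,1)$-form on $\C^2$. Using an $\omega$-orthonormal basis, we identify real $(1,1)$-forms $\theta$ with Hermitian matrices, so that $\theta\wedge\theta=\det(\theta)\,\omega^2$. We write $\det_+(\theta)$ for $\det(\theta)$ if $\theta$ is positive definite, and for $0$ otherwise.

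Let $(E,h)$ be a Hermitian space of dimension two. Let $e\mapsto\Theta_e=\sum\Theta_{ij}e_i\bar e_j$ be a Hermitian form on $E$ with values in $(1,1)$-forms. We assume that $\Theta_e$ is positive definite for $e\neq0$, and that in an $h$-orthonormal basis
\begin{equation}\label{normal}
\Theta_{11}\wedge\Theta_{22}-\Theta_{12}\wedge\Theta_{21}=\omega^2 .
\end{equation}
Let $\nu$ be the Lebesgue measure on $E$ for which the ball $\{|e|_h^2\leq\tau\}$ has measure $\tau^2/2$. We define a measure $m$ on $[0,\infty)$ by
$$
m(J)=12\int_{|e|_h^2\in J}{\det}_+(1-\Theta_e)\,d\nu(e).
$$

We introduce coordinates. The trace $T(e)=\operatorname{tr}\Theta_e$ is a positive definite Hermitian form on $E$. A $T$-orthonormal basis identifies the projective line of $E$ with the unit sphere in $\R^3$; let $n$ be the point corresponding to $e$. With $\sigma$ the vector of Pauli matrices, we can write
$$
\Theta_e=\tfrac12\,T(e)\big(1+(Mn+b)\cdot\sigma\big)
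$$
for a real $3\times3$ matrix $M$ and a vector $b\in\R^3$. The eigenvalues of $\Theta_e$ are $T(e)(1\pm r)/2$, where $r=|Mn+b|<1$. Let $\E$ denote the average over the sphere, and let $\|M\|$ be the Hilbert--Schmidt norm. Put
$$
w=1-r^2,\qquad W=\E(w)=1-|b|^2-\tfrac13\|M\|^2,\qquad \kappa=\tfrac12\big(1-|b|^2+\|M\|^2\big).
$$
Then $0<\kappa\leq 2-\frac32W$. If $\Theta_e=T(e)(\theta_0+\sum n_a\theta_a)$, then the left side of (\ref{normal}), computed in the $T$-orthonormal basis, is
\begin{equation}\label{kappa}
\theta_0^2-\theta_1^2-\theta_2^2-\theta_3^2=\tfrac12\kappa\,\omega^2 .
\end{equation}
Hence the eigenvalues $t_1\geq t_2$ of $T$ with respect to $h$ satisfy $t_1t_2=2/\kappa$. In particular, $\nu$ is $\kappa/2$ times the measure defined in the same way by $T$.

\begin{lemma}\label{mass}
The total mass of $m$ is at most $\min\big\{2-\frac{3}{20}W,\ \kappa(1+W)\big\}$.
\end{lemma}

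\begin{proof}
Integration along the rays of $E$ uses the formula
$$
\int_0^{2/(1+r)}\Big(1-\frac{1+r}{2}x\Big)\Big(1-\frac{1-r}{2}x\Big)x\,dx=\frac{g(r)}{3},\qquad g(r)=\frac{1+3r}{(1+r)^3}.
$$
It shows that the total mass is $2\kappa\,\E(g)$. We have
$$
\frac12+\frac{3w}{16}+\frac{5w^2}{16}-g(r)=\frac{r^2(1-r)^2(35+47r+25r^2+5r^3)}{16(1+r)^3}\geq0 .
$$
Since $w^2\leq w$, the second bound follows.

For the first bound, we claim that $\E(w^2)\leq\frac94W^2$. The function $w$ is a polynomial of degree at most two that is non-negative on the sphere. By the $S$-lemma, it agrees on the sphere with a sum of squares of real affine functions. For $\ell=p+q\cdot n$, we have
$$
\tfrac94\,\E(\ell^2)^2-\E(\ell^4)=\tfrac94\big(p^2+\tfrac13|q|^2\big)^2-\big(p^4+2p^2|q|^2+\tfrac15|q|^4\big)=\tfrac1{20}(5p^2-|q|^2)^2 .
$$
The claim now follows from the triangle inequality in $L^2$. Thus
\begin{align*}
\kappa\,\E(g)&\leq\Big(2-\frac{3W}2\Big)\Big(\frac12+\frac{3W}{16}+\frac{45W^2}{64}\Big)\\
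&=1-W\Big(\frac38-\frac{9W}{8}+\frac{135W^2}{128}\Big)\leq 1-\frac{3W}{40}.\qedhere
\end{align*}
\end{proof}

The total mass can be arbitrarily close to $2$. The next lemma gives a uniform gain once the two ends of the range of $\tau$ are controlled in another way.

\begin{lemma}\label{gain}
Let $\tau_0=1/200$ and $I=\int_0^{\tau_0}12\tau(1-\frac35\tau)^2d\tau$. Then
$$
I+m([\tau_0,5/3])\leq 2-\varepsilon .
$$
\end{lemma}

\begin{proof}
We have $I=6\tau_0^2-4.8\tau_0^3+1.08\tau_0^4\leq 1.5\cdot10^{-4}$. Note also that
\begin{equation}\label{lower}
{\det}_+(1-\Theta_e)\geq(1-T(e))_+ .
\end{equation}
Let $a=(t_1+t_2)/2$, which is the average of $T$ on the unit sphere of $h$. There are three cases.

First, suppose that $a\leq1.19$. By (\ref{lower}), we have $m([0,\tau_0])\geq6\tau_0^2-4a\tau_0^3$. Since the total mass is at most $2$, we get
$$
I+m([\tau_0,5/3])\leq 2-0.04\tau_0^3+1.08\tau_0^4<2-\varepsilon .
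$$

Second, suppose that $\kappa\leq1.98$. By Lemma \ref{mass}, the total mass is at most $1.99$ if $W\leq1/200$, and it is at most $2-7.5\cdot10^{-4}$ otherwise. The assertion follows.

Finally, suppose that $a>1.19$ and $\kappa>1.98$. Then $t_1+t_2>2.38$ and $t_1t_2<1.011$, so $t_2<0.56$. Choose coordinates with $T=|z_1|^2+|z_2|^2$ and $|e|_h^2=|z_1|^2/t_1+|z_2|^2/t_2$. If $|z_2|^2>0.95$, then $|e|_h^2>5/3$. By (\ref{lower}),
$$
m((5/3,\infty))\geq6\kappa\int_{0.95}^1\frac{(1-y)^2}{2}\,dy=\frac{\kappa}{8000}>2.4\cdot10^{-4}.
$$
This exceeds $I+\varepsilon$, and the proof is complete.
\end{proof}

\subsection{Semistable bundles}

We use two analytic results. Let $Z$ be a compact K\"ahler manifold of dimension $n$. By Yau's theorem (\cite{Ya}), each K\"ahler class on $Z$ contains a K\"ahler form whose $n$-th power is any prescribed positive volume form of the correct total mass. By the weak Morse inequality (\cite{De1}), if $\theta$ is a smooth closed real $(1,1)$-form representing a divisor class $D$, then $\vol(D)\leq\int_{\{\theta>0\}}\theta^n$.

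\begin{proposition}\label{sst}
Assume that $N$ is semistable and $2A^2\geq 3c_2$. Then
$$
d\,l_1l_2\geq\frac38\,c_2\quad\text{and}\quad V(N)\leq(2-\varepsilon)\frac{d^2}{c_2}.
$$
\end{proposition}

\begin{proof}
Put $l=l_1=l_2$ and $\lambda=(c_2/d)^{1/2}$. The Hodge index theorem gives $4dl^2\geq A^2\geq\frac32c_2$. This is the first assertion, and it implies $l\geq\frac35\lambda$. Put $\tilde v(\tau)=4\lambda\, v(\tau/\lambda)/d$. Then $V(N)=(d^2/c_2)\int_0^\infty\tilde v(\tau)\,d\tau$, and Lemma \ref{slope} reads
\begin{equation}\label{ends}
\tilde v(\tau)\leq12\tau\big(1-\tfrac35\tau\big)_+^2 .
\end{equation}

As a quotient of a direct sum of copies of $\cO_X(H)$, the bundle $N$ has a Griffiths positive Hermitian metric $h$. By the computation (\ref{kappa}), the Chern form $c_2(N,h)$ is a positive volume form. By Yau's theorem, there is a K\"ahler form $\omega$ in the class of $H$ with $\omega^2=\lambda^{-2}c_2(N,h)$. Let $\Theta$ be $\frac{\sqrt{-1}}{2\pi\lambda}$ times the curvature of $(N,h)$. At each point $x\in X$, these data satisfy the assumptions of Subsection \ref{point}, so they define a measure $m_x$.

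A point of $\P(N^*)$ is a line in some fiber $N_x$; let $e$ be a unit vector spanning it. In the splitting given by the Chern connection, the class $H+(\tau/\lambda)\xi$ is represented by
$$
(\omega-\tau\Theta_e)+(\tau/\lambda)\,\omega_{FS},
$$
where $\omega_{FS}$ is the Fubini--Study form of mass one on the fiber. The Morse inequality gives
$$
\tilde v(\tau)\leq\frac1d\int_X\Big(12\tau\int_{\P^1}{\det}_+(1-\tau\Theta_e)\,\omega_{FS}\Big)\omega^2 .
$$
The expression in parentheses is the density of $m_x$ at $\tau$. We use this bound on $[\tau_0,5/3]$, and we use (\ref{ends}) on the complement. By Lemma \ref{gain},
$$
\int_0^\infty\tilde v(\tau)\,d\tau\leq\frac1d\int_X\big(I+m_x([\tau_0,5/3])\big)\,\omega^2\leq2-\varepsilon .\qedhere
$$
\end{proof}

\begin{remark}
The normal bundle of a plane on a smooth quadric fourfold is $N=T_{\P^2}(-1)$. It has $d=A^2=c_2=1$ and $v(\tau)=3\tau(1-\tau)_+$, so $V(N)=2$. This is the limiting case of Lemma \ref{mass}. The hypothesis $2A^2\geq3c_2$ keeps us away from it.
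\end{remark}

\section{Normal bundles}\label{norms}

From now on, $X\subset\P^4$ is a smooth surface of degree $d$, with hyperplane class $H$ and normal bundle $N$. We denote by $s$ the least degree of a hypersurface containing $X$, and we put $S=\C[x_0,\dots,x_4]$. The partial derivatives $\partial_0,\dots,\partial_4$ define sections that generate $N(-1)$. We have $A=K_X+5H$, and the double point formula says that $c_2(N)=d^2$.

We need the following theorem of Ein--Lazarsfeld--Smith.

\begin{theorem}[{\cite{ELS}}]\label{els}
If $\mathfrak q$ is a prime ideal of height $h$ in a polynomial ring over $\C$, then $\mathfrak q^{(hj)}\subset\mathfrak q^j$ for all $j\geq1$.
\end{theorem}

\begin{lemma}\label{nb}
We have $V(N)\leq2-\varepsilon$ and $l_1\geq s/22$.
\end{lemma}

\begin{proof}
The normal sequence gives $c_2(T_X)=A^2-5A.H+10d-d^2$. Hence
$$
2A^2-3d^2=\big(3c_2(T_X)-K_X^2\big)+5A.H-5d .
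$$
Note that $A.H\geq2d$. By the Bogomolov--Miyaoka--Yau inequality (\cite{Mi}) and the classification of surfaces, $3c_2(T_X)\geq K_X^2$ unless $X$ is birationally ruled over a curve of genus $q\geq2$. In that case, $3c_2(T_X)-K_X^2\geq-4(q-1)$. Since $q$ is at most the sectional genus, we have $4(q-1)\leq2(A.H-4d)$. Thus $2A^2\geq3d^2$ in every case, and Theorem \ref{volume} gives $V(N)\leq2-\varepsilon$.

By Theorem \ref{els}, a non-zero form of degree $t$ vanishes along $X$ to order at most $2t/s+1$. Filtering $S_t$ by this order, we obtain
$$
\dim S_t\leq\sum_{j\leq2t/s+1}h^0(S^jN^*(t)).
$$
Letting $t\to\infty$ and using Lemma \ref{slope}, we get $1\leq4\int_0^{2/s}v(\tau)\,d\tau\leq8d/(sl_2)$. On the other hand, $l_1l_2\geq\frac38d$ by Propositions \ref{unst} and \ref{sst}. Hence $l_1\geq3s/64\geq s/22$.
\end{proof}

The following proposition is the common source of Theorems \ref{A} and \ref{B}.

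\begin{proposition}\label{key}
There is an absolute constant $c_0\geq 2$ with the following property. Let $R\supset S$ be a finitely generated graded domain whose fraction field is finite over that of $S$, and suppose that $\dim R_t=(e+o(1))\,t^4/24$. Let $\mathfrak p\subset R$ be a homogeneous prime ideal lying over the ideal $I_X$ of $X$. Assume the following:
\begin{enumerate}[\indent$(1)$]
\item $R$ is \'etale over $S$ at $\mathfrak p$, and $R/\mathfrak p$ is finite of degree $r$ over $S/I_X$.
\item There is an element $\varphi\in R_b\setminus\mathfrak p$ such that the derivations $\varphi\partial_0,\dots,\varphi\partial_4$ preserve $R$.
\end{enumerate}
If $s\geq c_0b$, then $e<2r$.
\end{proposition}

\begin{proof}
Choose $c_0>22$ such that $(1-22/c_0)^{-5}(2-\varepsilon)<2$. By Lemma \ref{nb}, we have $b/l_1\leq22/c_0<1$. Let $\widetilde X$ be a resolution of $\operatorname{Proj}(R/\mathfrak p)$, and let $\mu\colon\widetilde X\to X$ be the induced morphism, which has degree $r$.

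Let $f\in R_t\cap\mathfrak p^jR_{\mathfrak p}$. By (1), the term of order $j$ of $f$ is a rational section $f_j$ of $\mu^*(S^jN^*(t))$. Its value on $\partial_{i_1},\dots,\partial_{i_j}$ is the class of $\partial_{i_1}\cdots\partial_{i_j}f$ modulo $\mathfrak pR_{\mathfrak p}$. The derivatives of $f$ of order less than $j$ lie in $\mathfrak pR_{\mathfrak p}$, so
$$
\varphi^j\,\partial_{i_1}\cdots\partial_{i_j}f\equiv(\varphi\partial_{i_1})\cdots(\varphi\partial_{i_j})f \pmod{\mathfrak pR_{\mathfrak p}} .
$$
The right side belongs to $R$ by (2), and hence it is regular on $\widetilde X$. Since the $\partial_i$ generate $N(-1)$, it follows that $\varphi^jf_j$ is a regular section of $\mu^*(S^jN^*(t+bj))$. Therefore
$$
\dim R_t\leq\sum_{j\geq0}h^0\big(\widetilde X,\mu^*(S^jN^*(t+bj))\big).
$$
If the $j$-th term is non-zero, then the class $r((t+bj)H+j\xi)$ is effective on $\P(N^*)$, by push-forward. By Lemma \ref{slope}, this forces $j\leq t/(l_1-b)$. We let $t\to\infty$ and substitute $\tau=x/(1+bx)$ to get
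$$
e\leq4r\int_0^\infty\vol\big((1+bx)H+x\xi\big)\,dx=4r\int_0^{1/l_1}\frac{v(\tau)}{(1-b\tau)^5}\,d\tau\leq\frac{r\,V(N)}{(1-b/l_1)^5}.
$$
The last number is less than $2r$ by Lemma \ref{nb} and the choice of $c_0$.
\end{proof}

\section{Branched coverings}\label{covs}

In this section, we prove Theorem \ref{A} and discuss its sharpness.

\begin{proof}[Proof of Theorem \ref{A}]
We take $c=c_0$. Let $\varphi\in S_b$ be an equation of $B$. Since $s>b$, the surface $X$ is not contained in $B$. The ring $R=\bigoplus_{t\geq0}H^0(M,\pi^*\cO(t))$ is a normal domain, it is finite over $S$, and it is \'etale over $S[1/\varphi]$. Moreover, $\dim R_t=(\deg\pi+o(1))\,t^4/24$.

We check that $\varphi\partial_i$ preserves $R$. By normality, it suffices to do so at the generic point of each divisor on which $\varphi$ vanishes. There, in suitable analytic coordinates, the covering is $(z,u)\mapsto(y,u)=(z^a,u)$, and $y$ divides $\varphi$. The vector field $y\,\partial/\partial y$ lifts to $(z/a)\,\partial/\partial z$, so $\varphi\partial_i$ is regular.

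Since $\P^4$ is normal, every irreducible component of $\pi^{-1}(X)$ dominates $X$. The degrees of these components over $X$ add up to $\deg\pi$. By Proposition \ref{key}, each of them is larger than $\frac12\deg\pi$. Hence there is only one component.
\end{proof}

\begin{example}\label{ver}
Let $X_0\subset\P^4$ be the projection of the Veronese surface from a general point $p\in\P^5$. A smooth quadric containing the Veronese surface and not containing $p$ is a double covering of $\P^4$. It is branched along a smooth quadric, and the preimage of $X_0$ is reducible. Now pull back by a general endomorphism of $\P^4$ given by forms of degree $t$. We obtain a smooth surface that splits in a smooth irreducible double covering branched in degree $b=2t$. Since $X_0$ lies on no quadric, flatness shows that this surface lies on no hypersurface of degree less than $3t=\frac32b$. Thus the bound in Theorem \ref{A} must grow linearly with $b$.
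\end{example}

\section{Surfaces on hypersurfaces of small degree}\label{hyps}

The purpose of this section is to prove the following complement to Proposition \ref{key}.

\begin{proposition}\label{small}
Let $k\geq1$. If $d\geq1000\max(s^8,ks^3)$, then $X$ is $k$-normal.
\end{proposition}

The case $s=1$ is clear, so we assume that $s\geq2$ and that $d$ satisfies the stated inequality. Let $Y=\{f=0\}$ be a hypersurface of degree $s$ containing $X$. By minimality, $Y$ is integral, and it is smooth at the generic point of $X$. Let $D$ be the divisorial part of the scheme cut out on $X$ by the partial derivatives $f_i=\partial_if$. The first step of the next proof is a form of \cite[Lemme 1]{EP}.

\begin{lemma}\label{jac}
We have $A.H\geq d^2/s$ and $H.D\leq d/(4s)$.
\end{lemma}

\begin{proof}
Put $Q=sH-D$. The differential of $f$ gives an exact sequence
$$
0\to\cO_X(A-Q)\to N\to\cI_Z(Q)\to0
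$$
with $Z$ finite. As $\cI_Z(Q-H)$ is globally generated, $Q-H$ is nef and $\deg Z\leq(Q-H)^2$. Thus $d^2=(A-Q).Q+\deg Z\leq(A-2H).Q+d$. Since $A-2H$ is nef, we obtain
\begin{equation}\label{ep}
0\leq(A-2H).D\leq s(A-2H).H-d^2+d .
\end{equation}
In particular, $A.H\geq d^2/s$. Put $L=A-sH$ and $l=L.H/d$, so that $l\geq d/s-s\geq d/(2s)$.

At the generic point of $X$, the map $dp\mapsto df\wedge dp$ identifies the conormal line of $X$ in $Y$ with $\det N^*(s)=\cO_X(-L)$. Hence a section $p$ of $\cO_Y(t)$ that vanishes there to order $j$ has a leading term $p_j$, which is a rational section of $\cO_X(tH-jL)$. The operators $f_a\partial_b-f_b\partial_a$ are derivations of $S/(f)$. If we apply $j$ of them to $p$ and restrict to $X$, we get a regular section. Up to a non-zero constant, it is the product of $p_j$ and the corresponding sections $\partial_a\wedge\partial_b$ of $\det(N(-1))$. These sections generate $\det(N(-1))$, so $p_j$ is regular.

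Let $\tau_*\leq1/l$ be the largest number such that $H-\tau_*L$ is pseudo-effective. Filtering $H^0(\cO_Y(t))$ by the order of vanishing, we get
$$
s\leq3\int_0^{\tau_*}\vol(H-\tau L)\,d\tau\leq3d\int_0^{\tau_*}(1-\tau l)^2\,d\tau=\frac dl\big(1-(1-\tau_*l)^3\big).
$$
It follows that $l\leq d/s$ and $(1-\tau_*l)^3\leq1-sl/d\leq s^2/d$. The first inequality and (\ref{ep}) give $L.D\leq(A-2H).D\leq s^2d$. Since $Q$ is nef, the second gives
$$
(H-\tau_*L).D\leq s\,(H-\tau_*L).H\leq sd\,(s^2/d)^{1/3}\leq\frac{d}{10s}.
$$
Therefore $H.D\leq d/(10s)+s^2d/l\leq d/(10s)+2s^3\leq d/(4s)$.
\end{proof}

Let $C\subset\Sigma\subset\P^3$ be a general hyperplane section of $X\subset Y$. Let $\widetilde\Sigma$ be the minimal resolution of the normalization of $\Sigma$. We identify $C$ with its strict transform, and we write $H$ for the pullback of the hyperplane class, so that $H^2=s$ on $\widetilde\Sigma$. By adjunction and the minimality of the resolution, $(s-4)H-K_{\widetilde\Sigma}$ is represented by an effective divisor lying over the singular locus of $\Sigma$. This divisor does not contain $C$. Since $\deg K_C=A.H-4d$, Lemma \ref{jac} gives $C^2\geq d^2/s-sd$. In other words,
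\begin{equation}\label{near}
C\equiv\frac ds\,H+u,\qquad u.H=0,\qquad-u^2\leq sd .
\end{equation}

\begin{lemma}\label{nor}
The surface $\Sigma$ is normal.
\end{lemma}

\begin{proof}
Let $J$ be the fixed part of the linear system on $\widetilde\Sigma$ spanned by $f_0,\dots,f_4$. Then $C.J\leq H.D$, where the right side is computed on $X$. Since $(s-1)H-J$ is nef, the component $u'$ of $J$ orthogonal to $H$ satisfies $-u'^2\leq s^3$. Suppose that $\Sigma$ is singular along a curve. By the Bertini Theorem, $Y$ is singular along that curve, so $J.H\geq1$. By (\ref{near}) and the Hodge index theorem,
$$
C.J\geq\frac ds-s^2\sqrt d>\frac d{4s},
$$
contrary to Lemma \ref{jac}. Thus $\Sigma$ is a hypersurface with isolated singularities.
\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
Fix $0\leq j\leq k$. By (\ref{near}), the curve $C$ is nef and $C-jH$ is big. Let $C-jH=P+\Gamma$ be the Zariski decomposition, and put $\eta=H.\Gamma$. We have $0\geq\Gamma^2=(C-jH).\Gamma\geq-j\eta$. By (\ref{near}) and the Hodge index theorem,
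$$
0\geq(C-jH).\Gamma\geq\Big(\frac ds-j\Big)\eta-\sqrt{sd}\,\sqrt{\frac{\eta^2}s+j\eta}.
$$
If $\eta\geq1$, then the right side is at least $\eta\big(d/(2s)-\sqrt{2skd}\big)>0$. Hence $\eta<1$, and so $\lfloor\Gamma\rfloor$ is contracted by $\widetilde\Sigma\to\Sigma$.

On a smooth surface, $H^1(\cO(-\lceil P\rceil))=0$ for every nef and big $\mathbb Q$-divisor $P$ (\cite[Theorem 5.1]{Sa}). Here $\lceil P\rceil=C-jH-\lfloor\Gamma\rfloor$, so the restriction map
$$
H^0\big(\cO_{\widetilde\Sigma}(jH+\lfloor\Gamma\rfloor)\big)\to H^0\big(\cO_C(jH+\lfloor\Gamma\rfloor)\big)
$$
is surjective. By Lemma \ref{nor}, the source is $H^0(\cO_\Sigma(j))$, which consists of restrictions of forms. The target contains $H^0(\cO_C(j))$. Thus $C\subset\P^3$ is $j$-normal for all $0\leq j\leq k$. It follows that $H^1(\cI_X(j-1))\to H^1(\cI_X(j))$ is surjective in this range. As $H^1(\cI_X)=0$, the surface $X$ is $k$-normal.
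\end{proof}

\section{Sections of $\cO_X(k)$}\label{secs}

In this section, we prove Theorem \ref{B}. Fix $\sigma\in H^0(\cO_X(k))$, and let $T$ be a variable of weight $k$. Let $\mathfrak q\subset S[T]$ be the kernel of the homomorphism $S[T]\to\bigoplus_tH^0(\cO_X(t))$ that sends $T$ to $\sigma$. It is a homogeneous prime ideal of height three. Let $\alpha$ be the least degree of a non-zero element of $\mathfrak q$.

\begin{lemma}\label{rel}
We have $\alpha<30k$.
\end{lemma}

\begin{proof}
Regard $S[T]_t$ as a space of sections of $\cO(t)$ on the total space of $\cO_{\P^4}(k)$. The graph of $\sigma$ is a smooth surface in this total space, and its conormal bundle is an extension of $\cO_X(-k)$ by $N^*$. By Theorem \ref{els}, a non-zero element of $S[T]_t$ vanishes along the graph to order at most $3t/\alpha+2$. Hence, by (\ref{count}),
$$
\dim S[T]_t\leq\sum_{i+j\leq3t/\alpha+2}h^0\big(S^jN^*(t-ik)\big)\leq\frac{3t}\alpha\,V(N)\,\frac{t^4}{24}+o(t^5).
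$$
The left side is $t^5/(120k)+O(t^4)$. Thus $\alpha\leq15k\,V(N)<30k$ by Lemma \ref{nb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We take $c=1000(30c_0)^8$. If $s<30c_0k$, then the hypothesis of the theorem says that $d\geq ck^8$. In this case, $X$ is $k$-normal by Proposition \ref{small}.

Assume that $s\geq30c_0k$. Let $P\in\mathfrak q$ be a non-zero element of degree $\alpha$. It is irreducible by minimality, and it involves $T$ because $\alpha<s$ by Lemma \ref{rel}. We apply Proposition \ref{key} to
$$
R=S[T]/(P),\qquad\mathfrak p=\mathfrak q/(P),\qquad\varphi=\partial P/\partial T .
$$
The element $\varphi$ has degree $\alpha-k<30k$, and it is not in $\mathfrak q$ by the minimality of $\alpha$. Hence $R$ is \'etale over $S$ at $\mathfrak p$. The derivation $\varphi\partial_i$ sends $T$ to $-\partial P/\partial x_i$, so it preserves $R$. The ring $R/\mathfrak p$ lies between $S/I_X$ and $\bigoplus_tH^0(\cO_X(t))$, so it is finite of degree $r=1$ over $S/I_X$. Finally, $e=\alpha/k$.

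We conclude that $\alpha<2k$. Thus $P=GT-F$, where $F$ and $G$ are coprime forms, $g=\deg G=\alpha-k<k$, and $G$ does not vanish on $X$. This gives $\sigma=F/G$ on $X$. If $\sigma$ is not the restriction of a form, then $g\geq1$, and the identity $F=G\sigma$ shows that the scheme $X\cap\{G=0\}$ lies on the surface $\{G=F=0\}$. This is Case $(b)$.
\end{proof}

\begin{thebibliography}{ELS}

\bibitem[AO]{AO} A. Alzati and G. Ottaviani, \emph{A linear bound on the $t$-normality of codimension two subvarieties of $\P^n$}, J. Reine Angew. Math. \textbf{409} (1990), 35--40.

\bibitem[Bo]{Bo} J.-B. Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{93} (2001), 161--221.

\bibitem[De1]{De1} J.-P. Demailly, \emph{Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie}, Ann. Inst. Fourier \textbf{35} (1985), 189--229.

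\bibitem[De2]{De2} J.-P. Demailly, \emph{A numerical criterion for very ample line bundles}, J. Differential Geom. \textbf{37} (1993), 323--374.

\bibitem[ELS]{ELS} L. Ein, R. Lazarsfeld, and K. Smith, \emph{Uniform bounds and symbolic powers on smooth varieties}, Invent. Math. \textbf{144} (2001), 241--252.

\bibitem[EP]{EP} G. Ellingsrud and C. Peskine, \emph{Sur les surfaces lisses de $\P_4$}, Invent. Math. \textbf{95} (1989), 1--11.

\bibitem[FH]{FH} W. Fulton and J. Hansen, \emph{A connectedness theorem for projective varieties, with applications to intersections and singularities of mappings}, Ann. of Math. \textbf{110} (1979), 159--166.

\bibitem[Gr]{Gr} M. Gross, \emph{The distribution of bidegrees of smooth surfaces in $Gr(1,\P^3)$}, Math. Ann. \textbf{292} (1992), 127--147.

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Cohomological dimension of algebraic varieties}, Ann. of Math. \textbf{88} (1968), 403--450.

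\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, Berlin, 2004.

\bibitem[MR]{MR} V. B. Mehta and A. Ramanathan, \emph{Semistable sheaves on projective varieties and their restriction to curves}, Math. Ann. \textbf{258} (1982), 213--224.

\bibitem[Mi]{Mi} Y. Miyaoka, \emph{On the Chern numbers of surfaces of general type}, Invent. Math. \textbf{42} (1977), 225--237.

\bibitem[No]{No} M. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983), 305--344.

\bibitem[Po]{Po} D. Popovici, \emph{Sufficient bigness criterion for differences of two nef classes}, Math. Ann. \textbf{364} (2016), 649--655.

\bibitem[Sa]{Sa} F. Sakai, \emph{Weil divisors on normal surfaces}, Duke Math. J. \textbf{51} (1984), 877--887.

\bibitem[Sc]{Sc} M. Schneider, \emph{Vector bundles and low-codimensional submanifolds of projective space: a problem list}, Banach Center Publ. \textbf{26}, Part 2 (1990), 209--222.

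\bibitem[Se]{Se} F. Severi, \emph{Intorno ai punti doppi impropri di una superficie generale dello spazio a quattro dimensioni, e a' suoi punti tripli apparenti}, Rend. Circ. Mat. Palermo \textbf{15} (1901), 33--51.

\bibitem[Ya]{Ya} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\end{thebibliography}

\end{document}
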